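\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\gu}{\mathfrak{g}}
\newcommand{\ho}{\mathfrak{h}}
\newcommand{\hp}{\mathfrak{h}^{\bot}}
\newcommand{\ko}{\mathfrak{k}}
\newcommand{\mo}{\mathfrak{m}}
\newcommand{\po}{\mathfrak{p}}
\newcommand{\ao}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\title[Hamiltonization via a trace identity]{Hamiltonization of Chaplygin
systems associated to Cartan decompositions via a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

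\begin{document}

\begin{abstract}
We give a short proof of Hochgerner's criterion for Hamiltonizability,
at zero momentum, of the Chaplygin system attached to a Cartan
decomposition. The conformal factor is found by noting that three
endomorphisms of the compact subalgebra have the same symmetric part.
No preserved measure, equations of motion or root space computations
are needed. As an application, the criterion can be met by some inertia
tensor precisely when the internal symmetry algebra defines a symmetric
pair.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We reprove the main theorem of Hochgerner~\cite{H09}, which concerns a
family of non-holonomic systems containing the $n$-dimensional
Chaplygin ball \cite{FK95,HG09,J10}. A member of this family is given by
a Cartan decomposition $\gu=\ko\oplus\po$ of a real semi-simple Lie
algebra, a vector $w_0\in\po$ and an inertia tensor $\I$ on $\ko$. Let
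$H\subset K$ be the stabilizer of $w_0$. Reduction at zero momentum
leads to an almost symplectic form $\sigma$ on $T^*(K/H)$. The theorem
\cite[Theorem~3.6]{H09} gives an algebraic condition which holds if and
only if a positive multiple of $\sigma$ is closed. It also says that in
this case $F\sigma$ is exact, where
\[
 F=(\det\mu_0)^{-\frac{1}{2(m-1)}},\qquad m=\dim K/H,
\]
and $\mu_0$ is the kinetic energy metric induced on $K$.

The main difficulty is to see that no factor other than $F$ needs to be
tried. In \cite{H09} this is done through the dynamics. A divergence
computation with the structure constants of a restricted root basis
gives a preserved measure on $T^*K$ (Lemmas~3.1--3.3 and
Proposition~3.4 there). The measure is carried down to $T^*(K/H)$ and is
then related to conformal factors by means of Libermann's
codifferential (Theorem~2.2 and Lemma~2.3 there).

The general theory of Chaplygin systems shortens the last of these
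steps. A sufficient condition for a function to be a conformal factor
is due to Stanchenko~\cite{S89} and Cantrijn et al.~\cite{CCLM02}; see
also \cite{OFBZ11}. Garc\'ia-Naranjo and
Marrero~\cite[Theorem~3.21]{GM20} express it through their gyroscopic
tensor, under the name $\phi$-simplicity, and show that it is also
necessary. The factor is then determined by the trace of this tensor,
and the trace can be read off from a preserved measure
\cite{CCLM02,GN19,GM20}. This is the shortest earlier route known to us.
It still takes the measure on $T^*K$, and its descent to the quotient,
as input.

Our proof dispenses with that input. In Lemma~\ref{l:trace} we observe
that the relevant endomorphism of $\ko$ differs from $-\frac12$ times
the derivative of $\mu_0$, written in the space frame, by a visibly
skew-symmetric term. Such a term has zero trace against the inverse
metric, and the factor $F$ drops out. This observation is what is new
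in the proof. The rest consists of known steps, which we prove in full:
Lemma~\ref{l:linear} is the criterion of \cite{S89,CCLM02,GM20}, the
contraction which produces $m-1$ is as in \cite{GN19,GM20}, and the
bracket expression for the truncated form and the derivative of
$\det\mu_0$ are in \cite{H09}.

Section~\ref{sec:roh} contains the general lemma.
Section~\ref{sec:lie} sets up the system, and the proof of the theorem
takes up Sections~\ref{sec:trace} and~\ref{sec:ham}. From \cite{H09} it
uses only the definition of $\sigma$. In Section~\ref{sec:examples} we
deduce that a Hamiltonizable inertia tensor exists if and only if
$[\hp,\hp]\subset\ho$. We have not found this statement in the
literature; special cases are among the examples of \cite{H09}.

\section{Remarks on Hamiltonization}\label{sec:roh}

Let $B$ be a manifold and $\theta=\sum p_i\,dq^i$ the Liouville form on
$T^*B$. A two-form on $T^*B$ is \emph{semi-basic and linear in the
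fibers} if it is locally of the type
\begin{equation}\label{e:linear}
 \sum_k\sum_{i<j}R^k_{ij}(q)\,p_k\,dq^i\wedge dq^j.
\end{equation}
Let $\Lambda_0$ be such a form and put
\[
 \sigma=-d\theta+\Lambda_0.
\]
As $\Lambda_0$ contains no $dp_k$, the form $\sigma$ is non-degenerate.
It is called \emph{Hamiltonizable} if $d(F\sigma)=0$ for some function
$F:B\to\R_{>0}$, the \emph{conformal factor}. We use the same symbol for
a function and its pull-backs.

\begin{lemma}[cf.\ \cite{S89,CCLM02,GM20}]\label{l:linear}
For $F:B\to\R_{>0}$,
\[
 d(F\sigma)=0
 \iff \Lambda_0=-d(\log F)\wedge\theta
 \iff F\sigma=-d(F\theta).
\]
\end{lemma}

\begin{proof}
The form $R:=F\sigma+d(F\theta)=F\Lambda_0+dF\wedge\theta$ is of the
type \eqref{e:linear}, and $R^k_{ij}$ is the coefficient of
$dp_k\wedge dq^i\wedge dq^j$ in $dR=d(F\sigma)$. So each of the three
conditions says that $R=0$.
\end{proof}

\noindent\textbf{Remark.}
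If $\dim B\ge2$ then nothing is gained by letting $F$ depend on the
momenta. Indeed, for vertical vectors $v,w$ we have $\sigma(v,w)=0$ and
$d\sigma(v,w,\cdot)=0$. Thus $d(F\sigma)=0$ gives
$\sigma(dF(v)w-dF(w)v,\cdot)=0$. For independent $v,w$ this forces
$dF(v)=0$, so $F$ is constant on the fibers.

\section{Chaplygin systems associated to Cartan decompositions}\label{sec:lie}

The first two subsections recall the definitions of \cite{H09}. For
Cartan decompositions see \cite{K02}.

\subsection{The system and its compression}

Let $G$ be a real semi-simple Lie group with Cartan decomposition
$\gu=\ko\oplus\po$, $G\cong K\times\po$. Reversing the sign of the
Killing form on $\ko$ gives an $\Ad(K)$-invariant inner product
$\ip{\cdot}{\cdot}$ on $\gu$. The operator $\ad_X$ is skew-symmetric for
$X\in\ko$ and symmetric for $X\in\po$.

Fix $w_0\in\po$ and a symmetric positive definite endomorphism $\I$ of
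$\ko$. The configuration space is $K\times V$ with $V=[w_0,\ko]$. For a
curve $(s,x)$ in it, with $u=s^{-1}s'$, the Lagrangian is
$\frac12\ip{\I u}{u}+\frac12\ip{x'}{x'}$ and the constraint is
$x'=[w_0,\Ad(s)u]$.

Let $H=Z_K(w_0)$, with Lie algebra $\ho$, and split $\ko=\ho\oplus\hp$.
Write $P$ for the orthogonal projection of $\ko$ onto $\hp$, and
$X^{\ho}=X-PX$. The operator
\[
 D:=\ad_{w_0}^2|_{\ko}:\ko\longrightarrow\ko
\]
is symmetric and positive semi-definite. It has kernel $\ho$ and commutes
with $\Ad(H)$. Inserting the constraint into the Lagrangian gives the
compressed metric on $K$,
\[
 \mu_0(s)=\I+\Ad(s^{-1})\,D\,\Ad(s).
\]
We put
\[
 N(s):=\Ad(s)\,\mu_0(s)^{-1}\Ad(s^{-1})
 \quad\text{and}\quad
 f:=(\det\mu_0)^{-\frac12}.
\]
Thus $N=N(s)$ is symmetric and positive definite. The group $H$ acts on
$K$ by left multiplication, and as in \cite{H09} the quotient is denoted
by $K/H$. Since $\mu_0(hs)=\mu_0(s)$, the function $f$ descends to
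$K/H$.

For $X\in\ko$ let $\zeta_X$ be the right invariant vector field on $K$
with flow $s\mapsto\exp(rX)s$. We trivialize $T^*K=K\times\ko$ by letting
$(s,p)$ be the covector $\zeta_X(s)\mapsto\ip{p}{X}$, and view $\zeta_X$
also as a vector field on this product. Then the Liouville form
satisfies
\begin{equation}\label{e:theta}
 \theta^K_{(s,p)}(\zeta_X)=\ip{p}{X}.
\end{equation}
The lifted $H$-action is $h.(s,p)=(hs,\Ad(h)p)$, with momentum map
$J_H(s,p)=p^{\ho}$. The velocity $u$ which corresponds to $(s,p)$ under
$\mu_0$ is given by $\Ad(s)u=Np$.

\subsection{Truncation and reduction}

For $X,Y\in\ko$ and $A\in\ho$ we have
$\ip{[DX,Y]}{A}=\ip{X}{D[Y,A]}=\ip{X}{[DY,A]}=\ip{[X,DY]}{A}$. That is,
\begin{equation}\label{e:swap}
 [DX,Y]^{\ho}=[X,DY]^{\ho}.
\end{equation}
Hence the $H$-equivariant bilinear map
\[
 C:\hp\times\hp\longrightarrow\ko,\qquad
 C(X,Y):=[DX,Y]^{\ho}-D[X,Y]
\]
is skew. The \emph{truncated form} on $T^*K$ is
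$\widetilde{\Omega}=-d\theta^K+\Lambda$, where $\Lambda$ is the
semi-basic two-form with
\begin{equation}\label{e:Lam}
 \Lambda_{(s,p)}(\zeta_X,\zeta_Y)=-\ip{Np}{C(PX,PY)}.
\end{equation}
This is the form of \cite[Section~3.6]{H09} written without a
basis.\footnote{In \cite{H09} one chooses a maximal abelian
$\ao\subset\po$ containing $w_0$ and puts $\mo=Z_{\ko}(\ao)$. The space
$\hp$ then has an orthonormal basis $Z_{(\lambda,a)}$ with
$DZ_{(\lambda,a)}=\lambda(w_0)^2Z_{(\lambda,a)}$, where $\lambda$ runs
through the set $\Phi$ of positive restricted roots not vanishing at
$w_0$. The three sums which define $\Lambda$ there are the contributions
to \eqref{e:Lam} of the components of $C$ in $\mo$, $\ho\cap\mo^{\bot}$
and $\hp$.}
Truncation goes back to \cite{HG09}. It does not alter the non-holonomic
dynamics, which is the reason for studying $\widetilde{\Omega}$, but we
shall not use this fact.

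Let $\iota:J_H^{-1}(0)=K\times\hp\hookrightarrow T^*K$ be the inclusion.
The covectors in $J_H^{-1}(0)$ are exactly those pulled back from $K/H$.
This gives the quotient map
\[
 \pi:J_H^{-1}(0)\longrightarrow J_H^{-1}(0)/H=T^*(K/H),
\]
a surjective submersion which is a linear isomorphism on each fiber
$\{s\}\times\hp$ and satisfies $\pi^*\theta^{K/H}=\iota^*\theta^K$.
Since $N(hs)=\Ad(h)N(s)\Ad(h^{-1})$, the form $\Lambda$ is
$H$-invariant. By \eqref{e:Lam} it vanishes on insertion of a vector
tangent to an $H$-orbit, and it is linear in $p$. Therefore
$\iota^*\Lambda=\pi^*\Lambda_0$ for a form $\Lambda_0$ of the type
\eqref{e:linear}. The reduced form, defined by
$\pi^*\sigma=\iota^*\widetilde{\Omega}$, is thus
\[
 \sigma=-d\theta^{K/H}+\Lambda_0,
\]
and we are in the situation of Section~\ref{sec:roh}.

\subsection{The trace identity}\label{sec:trace}

Let $m=\dim K/H$ and let $Z_1,\dots,Z_m$ be any orthonormal basis of
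$\hp$. For $X\in\hp$ define a function on $K$ by
\[
 t(X):=\sum_i\ip{NZ_i}{[X,DZ_i]}.
\]

\begin{lemma}\label{l:trace}
For all $X\in\hp$,
\[
 \sum_i\ip{NZ_i}{C(X,Z_i)}=t(X)=\zeta_X\log f.
\]
\end{lemma}

\begin{proof}
The three quantities are $\Tr(NT)$ for, respectively,
\[
 T=C(X,P\,\cdot\,),\qquad
 T=\ad_XD,\qquad
 T=\tfrac12(\ad_XD-D\ad_X).
\]
In the first two cases this holds because $T$ vanishes on $\ho$. In the
third it follows from
$\zeta_X\log f=-\frac12\Tr(\mu_0^{-1}\zeta_X\mu_0)$ and
$\zeta_X\mu_0=\Ad(s^{-1})(D\ad_X-\ad_XD)\Ad(s)$.

As $N$ is symmetric, $\Tr(NT)$ depends only on the symmetric part of
$T$. Now $P$ and $D$ are symmetric and $\ad_X$ is skew-symmetric. So the
third operator is the symmetric part of the second. By \eqref{e:swap}
the first one is
\[
 (1-P)\ad_XD-D\ad_XP=\ad_XD-(P\ad_XD+D\ad_XP),
\]
and $P\ad_XD+D\ad_XP$ is skew-symmetric.
\end{proof}

\subsection{Hamiltonization}\label{sec:ham}

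If $m\le1$ then $\Lambda=0$ and $\sigma$ is the canonical symplectic
form. So let $m\ge2$ and put $F:=f^{\frac1{m-1}}$. Write
$G_i=\ip{p}{Z_i}$, and let $\eta^i$ be the right invariant one-form on
$K$ with $\eta^i(\zeta_X)=\ip{Z_i}{X}$.

\begin{theorem}[Hamiltonization at $0$ momentum, {\cite[Theorem~3.6]{H09}}]
\label{thm:main}
The form $\sigma$ on $T^*(K/H)$ is Hamiltonizable if and only if
\begin{multline}\label{e:crit}
 \big\langle N(s)Z,\,[DX,Y]^{\ho}-D[X,Y]\big\rangle\\
 =\frac1{m-1}\sum_i
 \big\langle N(s)Z_i,\,[X,DZ_i]\ip{Y}{Z}-[Y,DZ_i]\ip{X}{Z}\big\rangle
\end{multline}
for all $s\in K$ and $X,Y,Z\in\hp$. In this case $F\sigma$ is exact;
more precisely,
\begin{equation}\label{e:exact}
 \pi^*(F\sigma)=\iota^*(F\widetilde{\Omega})
 =-\iota^*d\Big(F\sum_iG_i\eta^i\Big)=-\pi^*d(F\theta^{K/H}).
\end{equation}
\end{theorem}

Condition \eqref{e:crit} is trilinear, so it may be tested on a basis.
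With $X=Z_{(\mu,b)}$, $Y=Z_{(\nu,c)}$, $Z=Z_{(\kappa,d)}$ and
$\kappa,\mu,\nu\in\Phi$ it is the condition as stated in \cite{H09}.

\begin{proof}
Let $\varphi$ be a function on $K/H$. By Lemma~\ref{l:linear},
$e^{\varphi}\sigma$ is closed if and only if
$\iota^*\Lambda=-\iota^*(d\varphi\wedge\theta^K)$. Both sides are
semi-basic and vanish on $\zeta_A$ for $A\in\ho$. Evaluating them at
$(s,Z)$ by \eqref{e:theta} and \eqref{e:Lam}, we see that
$e^{\varphi}\sigma$ is closed if and only if
\begin{equation}\label{e:simple}
 \ip{NZ}{C(X,Y)}=(\zeta_X\varphi)\ip{Y}{Z}-(\zeta_Y\varphi)\ip{X}{Z}
\end{equation}
on $K$ for all $X,Y,Z\in\hp$. Condition \eqref{e:crit}, on the other
hand, reads
\[
 \ip{NZ}{C(X,Y)}=\frac{t(X)}{m-1}\ip{Y}{Z}-\frac{t(Y)}{m-1}\ip{X}{Z}.
\]

Suppose that \eqref{e:simple} holds for some $\varphi$. Put $Y=Z=Z_i$
and sum over $i$. By the first equality of Lemma~\ref{l:trace} the
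result is $t(X)=(m-1)\zeta_X\varphi$. Hence \eqref{e:simple} turns into
\eqref{e:crit}.

Conversely, the second equality of Lemma~\ref{l:trace} says that
$t(X)=(m-1)\zeta_X\log F$. So \eqref{e:crit} is \eqref{e:simple} for
$\varphi=\log F$. If it holds then $F\sigma$ is closed, and
$F\sigma=-d(F\theta^{K/H})$ by Lemma~\ref{l:linear}. This gives
\eqref{e:exact}, because
$\pi^*\theta^{K/H}=\iota^*\theta^K=\iota^*\sum G_i\eta^i$.
\end{proof}

The proof also shows that every conformal factor $e^{\varphi}$ satisfies
$d\varphi=d\log F$, and so is a locally constant multiple of $F$.

\section{Examples}\label{sec:examples}

We keep the notation of Section~\ref{sec:lie} and assume $m\ge2$.

\subsection{Symmetric pairs}

Since \eqref{e:crit} holds for arbitrary vectors, one may insert
$Z=C(X,Y)$ whenever this vector lies in $\hp$. This yields an
obstruction which does not depend on the inertia tensor.

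\begin{corollary}\label{cor:sym}
The following are equivalent.
\begin{enumerate}[\upshape (1)]
\item There is an inertia tensor $\I$ for which $\sigma$ is
Hamiltonizable.
\item $[\hp,\hp]\subset\ho$.
\item For $\I=1$ the form $\sigma$ is the canonical symplectic form.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1). The space $\hp$ is the orthogonal sum of the spaces
$\ko_a=\ker(D-a^2)$, $a>0$. Let $X\in\ko_a$ and $Y\in\ko_b$ with
$a\neq b$. Then \eqref{e:swap} gives $[X,Y]^{\ho}=0$, so
$Z:=C(X,Y)=-D[X,Y]$ lies in $\hp$. Moreover,
$\ip{Z}{X}=-a^2\ip{[X,Y]}{X}=0$, and likewise $\ip{Z}{Y}=0$. Thus
\eqref{e:crit} says that $\ip{NZ}{Z}=0$, whence $Z=0$. As $D$ is
injective on $\hp$, we conclude that $[\ko_a,\ko_b]=0$.

By invariance of the inner product, $[\ko_a,\ko_a]$ is then orthogonal
to $\ko_b$ for all positive $b\ne a$. It is also orthogonal to $\ko_a$.
Indeed, $\ad_{w_0}$ is a symmetric derivation of $\gu$, and $\ko_a$ lies
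in the sum of its eigenspaces for $\pm a$, so $[\ko_a,\ko_a]$ lies in
the sum of those for $0$ and $\pm2a$. This proves (2).

Assume (2). Then $C$ takes values in $\ho$. For $\I=1$ the operator
$N=(1+D)^{-1}$ preserves $\hp$, so $\iota^*\Lambda=0$ by \eqref{e:Lam}.
This proves (3), which clearly implies (1).
\end{proof}

For Chaplygin's ball, $G=\mathrm{SO}(n,1)$, the pair
$(\ko,\ho)=(\so(n),\so(n-1))$ satisfies (2). Here (3) is the zero
momentum case of a result of \cite{HG09}, and non-homogeneous
Hamiltonizable inertia tensors were found by Jovanovi\'c~\cite{J10}.

\subsection{\texorpdfstring{$\mathrm{SL}(n,\R)$}{SL(n,R)}}

Let $w_0=\mathrm{diag}(w^1,\dots,w^n)$. Then $\hp\subset\so(n)$ is
spanned by the $e_i\wedge e_j$ with $w^i\ne w^j$. For distinct $i,j,k$
we have $[e_i\wedge e_j,e_j\wedge e_k]=\pm e_i\wedge e_k$, and elements
with disjoint indices commute. Hence a Hamiltonizable inertia tensor
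exists if and only if $w_0$ has just two distinct eigenvalues. The case
$n=3$ is treated in \cite[Section~4.2]{H09}.

\subsection{\texorpdfstring{Split $G_2$}{Split G2}}

Here $\ko\cong\so(3)\oplus\so(3)$. Since $\gu$ is split of rank two, at
most one positive root vanishes at $w_0\ne0$, and $\dim\ho\le1$. If (2)
held then $\ho$ would be the fixed algebra of an involutive automorphism
of $\ko$. Such an automorphism either fixes a line in each factor, or
exchanges the factors and fixes a three-dimensional subalgebra. Both are
impossible. So $\sigma$ is not Hamiltonizable for any $w_0\neq0$ and any
$\I$. In \cite[Section~4.4]{H09} this is checked for $\I=1$ and $w_0$ on
one wall of the Weyl chamber.

\section{Questions}

Lemma~\ref{l:linear} depends on $\Lambda_0$ being linear in the fibers.
At non-zero momentum the reduced form also has a magnetic term and a
contribution from a coadjoint orbit. Our argument does not cover this
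case, which was posed as a problem in \cite{H09}.

Corollary~\ref{cor:sym} tells when \eqref{e:crit} has a solution $\I$.
Can one describe all solutions for a given symmetric pair?

\end{document}
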